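\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bZ}{\mathbf Z}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\ess}{\mathbf S}
\newcommand{\be}{\mathbf e}
\newcommand{\by}{\mathbf y}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\tTC}{\widetilde{TC}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Hom}{Hom}

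\begin{document}

\title{Higher topological cyclic homology and\\ the Lubin--Tate tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the top chromatic layer of higher topological cyclic homology for the integers and for the prime field, for tori of every rank. The theory depends on a monoid of isogenies of the $n$-torus, which we take from a discrete cocompact subgroup of $GL_n(\bQ_p)$.

We show that its Morava $E$-homology, at height $n$ for $\bZ$ and at height $n-1$ for $\FF_p$, is the equivariant cohomology of the space of $n$ linearly independent points on a formal group. For $\bZ$ this space is the Lubin--Tate tower at infinite level.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

A formal group of large height is easy to write down and hard to meet by accident. The redshift philosophy of Ausoni and Rognes \cite{AR} offers one way to meet one: each application of algebraic K-theory should raise chromatic height by one. For commutative ring spectra of nonnegative height this is now a theorem \cite{LMMT,CMNN,Yuan,BSY}. But knowing that a spectrum has height $h$ is far from knowing what it is at that height, and iterated K-theory remains very hard to calculate.

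Brun, Carlsson, and Dundas \cite{BCD} and Carlsson, Douglas, and Dundas \cite{CDD} proposed a substitute. Tensor a commutative ring spectrum $A$ with the $p$-adic $n$-torus, take fixed points for finite subgroups, and form the homotopy limit over the restriction and Frobenius operators belonging to a monoid $J$ of isogenies. The result is the covering homology $TC^J(A)$. No formal group enters the definition. The hope expressed in \cite{CDD} is that, for well chosen $J$, higher chromatic structure comes out in a form that can be calculated. The case $A=\FF_p$ is singled out there as the main task.

For $n=1$ the hope is fulfilled by the work of B\"okstedt and Madsen \cite{BM}. In modern terms, the $K(1)$-homology of $TC(\bZ)$ is the Galois cohomology of $\bQ_p(\mu_{p^\infty})$, or equivalently of $\FF_p((x))$. For $n\geq2$ the known chromatic results concern the height. Veen \cite{Veen} detected $v_{n-1}$ in the torus homotopy fixed points for $\FF_p$ when $n\le p$ and $p\geq5$. Fang \cite{Fang} recorded the upper bound on the height that follows from the trace. Zha \cite{Zha1,Zha2} has recently determined the height of the torus homotopy fixed points for connective commutative ring spectra. To our knowledge the top layer itself has not been calculated for $\bZ$ or $\FF_p$ for any $n\geq2$.

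We calculate it here, for monoids $J$ that come from cocompact subgroups of $GL_n(\bQ_p)$. The answer is a familiar object of arithmetic geometry. Lubin--Tate theory is usually built from a moduli problem for formal groups. We find that the whole tower of level structures over that moduli problem can be read off from the integers and the torus.

Several of our tools are borrowed. Using the geometric fixed points of a connective cover of Borel $E$-theory to produce a ring of low height is Yuan's idea \cite{Yuan}. Comparing $THH$ with a connective Tate construction is the method of \cite{AMMN,DR} in rank one. Lemma~\ref{lem-cyclic} is a version with coefficients of a vanishing theorem of Keenan and McCandless \cite{KM}. Describing geometric fixed points by reciprocals of Euler classes goes back to Holler and Kriz \cite{HK}.

\subsection{Results and future directions}

Fix a prime $p$ and an integer $n\geq1$. Throughout the paper,
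\[
(A,h)=(\bZ,n)\qquad\text{or}\qquad (A,h)=(\FF_p,n-1)\text{ with }n\geq2.
\]
Put $q=p^h$. Let $G$ be the Honda formal group over $\FF_q$, with $[p](x)=x^q$. Let $E$ be its Lubin--Tate spectrum and $\mathbb G_h$ the Morava stabilizer group. We write $\pi_*E=E_0[u^{\pm1}]$ with $|u|=2$, and $\fm$ for the maximal ideal of $E_0$.

We first describe the geometry. For a lattice $M\subset\bQ_p^n$, each $a\in\Hom(M,\bZ_p)$ gives a function $x_a$ on the formal scheme $M\otimes G\cong G^n$. Let $\cU_M$ be the locus in the associated adic space where $x_a\ne0$ for all $a\ne0$. Its points are the $n$-tuples of points of $G$ that are linearly independent over $\bZ_p$. An inclusion $M\subset M'$ induces a map $\cU_M\to\cU_{M'}$. Letting $M$ shrink, we obtain a perfect ring
\[
\cO_\infty=\colim_M\cO(\cU_M)
\]
with an action of $GL_n(\bQ_p)\times\mathbb G_h$. Like any perfect $\FF_q$-algebra it has a Lubin--Tate spectrum $E(\cO_\infty)$; see \cite[\S2]{BSY}.

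Next we describe the monoids. Let $\Gamma_0\subset SL_n(\bQ_p)$ be any torsion-free discrete cocompact subgroup; these exist for all $n$ and $p$ \cite{BH}. Put
\[
\Gamma=\Gamma_0\times p^{\bZ}\subset GL_n(\bQ_p),\qquad J=\Gamma\cap M_n(\bZ_p).
\]
The fixed points of the toral Loday construction assemble into a spectrum $\tTC(A)$ with an action of $GL_n(\bQ_p)$, and $TC^J(A)\simeq\tTC(A)^{h\Gamma}$ (Proposition~\ref{prop-identify}). Our main theorem is the following.

\begin{theorem}\label{thm-main}
There is a $GL_n(\bQ_p)\times\mathbb G_h$-equivariant map of commutative ring spectra under $E$
\[
E\otimes\tTC(A)\longrightarrow E(\cO_\infty).
\]
For every $\Gamma$ as above it induces an equivalence
\[
L_{K(h)}\big(E\otimes TC^J(A)\big)\;\simeq\;E(\cO_\infty)^{h\Gamma}.
\]
\end{theorem}

Let $\cU_\infty$ be the perfectoid space obtained as the completed limit of the $\cU_M$. We write $H^*_{\text{\'et}}(\cU_\infty/\Gamma_0;-)$ for its $\Gamma_0$-equivariant \'etale cohomology. The spectrum $E/\fm$ is two-periodic Morava K-theory.

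\begin{cor}\label{cor-etale}
There is a spectral sequence
\[
H^s_{\text{\rm\'et}}(\cU_\infty/\Gamma_0;\FF_q)[u^{\pm1}]\Longrightarrow (E/\fm)_*\,TC^J(A),
\]
concentrated in $0\le s\le n$. It collapses when $n\le2$.
\end{cor}

For $n=1$ the group $\Gamma_0$ is trivial, and we recover the calculation for $TC(\bZ)$ recalled above. For $A=\bZ$ and general $n$, the space $\cU_\infty$ becomes, over $\overline{\FF}_p$, the tilt of the height zero part of the Lubin--Tate tower at infinite level \cite{We}, \cite[\S6.4]{SW}. That tower is isomorphic to Drinfeld's tower over the $p$-adic upper half space $\Omega^{n-1}$ \cite[\S7.2]{SW}. So the Morava K-theory of $TC^J(\bZ)$ is calculated by the cohomology of Drinfeld's tower over the projective variety $\Gamma_0\backslash\Omega^{n-1}$. For $n=2$ this variety is a Mumford curve. These identifications explain the answer, but the proofs do not use them.

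The proof has three steps. In Section~\ref{sec-lattices} we show that $TC^J$ is a finite limit, and that its localization may be calculated from approximations that are genuine only for a finite subgroup. In Section~\ref{sec-vanishing} we show that, after enough Euler classes are inverted, $A$ can be replaced by the sphere. The key is a count of characters: the product of Euler classes in $K(h)^*(B(\bZ/p^c)^n)$ that we need vanishes because the series $\sum_j(p^n/q)^j$ diverges. In Section~\ref{sec-calc} we identify what is left with functions on $\cU_M$. Section~\ref{sec-proof} assembles the pieces.

We do not treat the layers below height $h$. Nor do we calculate the diagonal theory $TC^\Delta$ or the theory $TC^{(n)}$ of the full monoid. For these, Theorem~\ref{thm-main} gives maps to the fixed points of $p^\bZ$ and $GL_n(\bQ_p)$ on $E(\cO_\infty)$, but our proof of equivalence needs $\Gamma$ to be discrete and cocompact. It would be interesting to know what happens if $GL_n(\bQ_p)$ is made to act continuously.

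\section{Covering homology and lattices}\label{sec-lattices}

In this section we reindex covering homology by lattices, and write it as a finite limit in two ways. We then introduce the coefficients with which we will test it.

We write $V=\bQ_p^n$, $L=L_{K(h)}$, and $e=\tau_{\geq0}E$. All limits are homotopy limits, and ``commutative'' means $E_\infty$. For an $e$-module $Z$, the quotient $Z/\fm$ is formed using the regular sequence $p,u_1,\dots,u_{h-1}$. The ideal $\fm$ acts as zero on $\pi_*(Z/\fm)$, and $(LZ)/\fm\simeq(Z/\fm)[u^{-1}]$. Thus $Z$ is $K(h)$-acyclic if and only if every element of $\pi_*(Z/\fm)$ is killed by a power of $u$.

\subsection{Frobenius systems}

For a lattice $M$ put $D_M=V/M$. Its characters are the elements of $\Hom(M,\bZ_p)$. A character is \emph{primitive} if it is nontrivial on the $p$-torsion subgroup $D_M[p]$.

For $D=D_M$, a \emph{$D$-spectrum} $Z$ is a compatible family of genuine $K$-spectra, one for each finite subgroup $K\subset D$. We put $Z^D=\lim_KZ^K$. We call $Z$ connective if all $Z^K$ are connective, or equivalently if all its geometric fixed points are. In that case $Z^D$ is $(-1)$-connective. For finite $H\subset D$, let $\cF[H]$ be the family of subgroups not containing $H$. The geometric fixed points $\Phi^HZ$ form a $D/H$-spectrum, with
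\[
(\Phi^HZ)^{K/H}=(\widetilde E\cF[H]\otimes Z)^K.
\]
The categories of $D_M$-spectra and the symmetric monoidal functors $\Phi^{M'/M}$ form a $GL(V)$-equivariant diagram on the poset of lattices.

\begin{definition}
A \emph{Frobenius system} $Z$ is a lax section of this diagram, consisting of $D_M$-spectra $Z_M$ and coherently transitive maps $\varphi\colon Z_{M'}\to\Phi^{M'/M}Z_M$ for $M\subset M'$. It is \emph{cyclotomic} if all the maps $\varphi$ are equivalences. Systems are $GL(V)$-equivariant unless we say otherwise.
\end{definition}

Any spectrum gives a cyclotomic system by inflation. The Loday construction gives another, as follows. We use its model in terms of norms \cite{BDS,HHR}. For a free simplicial $K$-set $S$, the $K$-spectrum $\Lambda_S(A)$ is the realization of
\begin{equation}\label{eq-loday}
[m]\longmapsto N^K(A^{\otimes S_m/K}),
\end{equation}
and $\Phi^H\Lambda_S(A)\simeq\Lambda_{S/H}(A)$. Any orbit in $S$ makes $\Lambda_S(A)$ an algebra over $N^KA$. Let $EV$ be the contractible simplicial group $[m]\mapsto V^{m+1}$. Then $EV/M$ is a $p$-adic torus with a free action of $D_M$. We write $\Lambda(A)$ for the cyclotomic system $M\mapsto\Lambda_{EV/M}(A)$.

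For lattices $M\subset M'\subset M''$ put
\[
Z(M,M';M'')=(\Phi^{M'/M}Z_M)^{M''/M'}.
\]
This is functorial for shrinking $M$ (by $\varphi$), for enlarging $M'$ (the restriction operator), and for shrinking $M''$ (the Frobenius operator). Let $\Int$ be the poset of intervals $[M,M']$ of lattices, ordered by inclusion. Define
\[
F_Z[M,M']=(\Phi^{M'/M}Z_M)^{D_{M'}},\qquad \tTC(Z)=\lim_{\Int}F_Z,\qquad TC^\Gamma(Z)=\tTC(Z)^{h\Gamma}.
\]
We abbreviate $\tTC(\Lambda(A))$ to $\tTC(A)$.

\subsection{Fixed points on an interval}

For an interval $I$ with right endpoint $M''$ put
\[
Z[I]=\lim_{[M,M']\subset I}Z(M,M';M''),\qquad Z\langle I\rangle=Z[I]^{hD_{M''}}.
\]
Both are contravariant in $I$. For any $D$-spectrum $X$ we have $X^D\simeq\lim_K(X^K)^{hD/K}$, since the diagonal is cofinal in the double limit of the $(X^K)^{hK'/K}$. Interchanging limits therefore gives
\begin{equation}\label{eq-limits}
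\tTC(Z)\simeq\lim_IZ[I]\simeq\lim_IZ\langle I\rangle.
\end{equation}

\begin{prop}\label{prop-identify}
The covering homology $TC^J(A)$ is equivalent to $\tTC(A)^{h\Gamma}$.
\end{prop}
\begin{proof}
If $Z$ is cyclotomic, the diagram defining $Z[I]$ depends only on $M'$. So for $I=[M,M'']$ we have $Z[I]\simeq Z_M^{M''/M}$, and the structure maps are the restriction and Frobenius operators.

Let $M_0=\bZ_p^n$. The group $\Gamma$ acts freely on lattices, because stabilizers are compact and $\Gamma$ is discrete and torsion-free. Consider the intervals with both endpoints in $\Gamma M_0$, under reverse inclusion. The assignment $\alpha\mapsto[M_0,\alpha^{-1}M_0]$ identifies the twisted arrow category of $J$, which indexes $TC^J$, with the quotient of this poset by $\Gamma$. These intervals are cofinal among all intervals, since they include every $[p^mM_0,p^{-m}M_0]$. Now use \eqref{eq-limits}.
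\end{proof}

\begin{lemma}\label{lem-devissage}
On a fixed interval, every Frobenius system is a finite iterated extension of non-equivariant systems concentrated at one lattice. If $Z$ is concentrated at $M$ and $I$ has right endpoint $M''$, then
\[
Z[I]\simeq(Z_M)_{hM''/M}\ \text{ if }M\in I,\qquad Z[I]=0\ \text{ otherwise},
\]
and the structure maps are transfers. In particular $\tTC$ inverts maps of systems that are equivalences on underlying spectra.
\end{lemma}
\begin{proof}
Given a downward closed set of lattices, the system that agrees with $Z$ there and vanishes elsewhere maps to $Z$. This proves the first statement.

Let $Z$ be concentrated at $M\in I$, and put $K=M''/M$. In the limit defining $Z[I]$ we may discard the intervals whose left endpoint does not contain $M$, as they form an upward closed set on which the diagram vanishes. On what remains, consider the diagram $[M_1,M_2]\mapsto Z(M,M_2;M'')$. Our diagram is the fiber of the map from this one to its extension by zero from the intervals with $M_1\ne M$. The right endpoint functor from the intervals in a poset to that poset is initial. Hence
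\[
Z[I]\simeq\fib\Big(Z_M^K\longrightarrow\lim_{0\ne H\subset K}(\widetilde E\cF[H]\otimes Z_M)^K\Big).
\]
The map $\widetilde EK\to\lim_{H\ne0}\widetilde E\cF[H]$ of $K$-spectra is an equivalence, as one sees on geometric fixed points. So $Z[I]\simeq(EK_+\otimes Z_M)^K$. The last statement follows from \eqref{eq-limits}.
\end{proof}

\subsection{Cocompactness}

Call $[M,M']$ \emph{elementary} if $pM'\subset M$. The group $\Gamma$ acts freely on the nerve of the poset $\Int^{\mathrm{el}}$ of elementary intervals, with finitely many orbits of nondegenerate simplices. So a limit over $\Int^{\mathrm{el}}$ or its opposite, followed by $\Gamma$-homotopy fixed points, is a finite limit.

\begin{lemma}\label{lem-finite}
The inclusion $\Int^{\mathrm{el}}\subset\Int$ is initial. Hence $F\mapsto(\lim_{\Int}F)^{h\Gamma}$ is a finite limit.
\end{lemma}
\begin{proof}
We show by induction that the elementary subintervals of any $I=[M,M']$ form a weakly contractible poset. This is clear if $I$ is elementary. Otherwise, by induction, that poset is initial in the poset of proper subintervals of $I$. The latter is the union of the intervals avoiding $M$ and the intervals avoiding $M'$. Both parts are contractible. Their intersection has the homotopy type of the poset of proper nonzero subgroups of $H=M'/M$. Since $H[p]\ne H$, this is contractible through $K\supset K[p]\subset H[p]$.
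\end{proof}

The second finiteness statement lets us move localization inside the limit over finite subgroups. Put
\[
\widehat F_Z[M,M']=\lim_{M''}L\big(Z(M,M';M'')^{hD_{M''}}\big).
\]

\begin{prop}\label{prop-continuity}
For a connective Frobenius system $Z$, the natural map
\[
L\,TC^\Gamma(Z)\longrightarrow\big(\lim_{\Int}\widehat F_Z\big)^{h\Gamma}
\]
is an equivalence.
\end{prop}
\begin{proof}
We claim that for every non-elementary interval $I$,
\begin{equation}\label{eq-kan}
Z\langle I\rangle\simeq\lim_{I'\subsetneq I}Z\langle I'\rangle.
\end{equation}
Granting this, $Z\langle-\rangle$ is right Kan extended from elementary intervals. So is $LZ\langle-\rangle$, because the limits in \eqref{eq-kan} are finite. It follows that
\[
L\,TC^\Gamma(Z)\simeq\Big(\lim_{I\text{ elementary}}LZ\langle I\rangle\Big)^{h\Gamma}\simeq\Big(\lim_ILZ\langle I\rangle\Big)^{h\Gamma}.
\]
Each $Z\langle I\rangle$ is a finite limit of the spectra $Z(M,M';M'')^{hD_{M''}}$. Interchanging limits gives $\lim_ILZ\langle I\rangle\simeq\lim_{\Int}\widehat F_Z$, as required.

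To prove \eqref{eq-kan}, we may assume by Lemma~\ref{lem-devissage} that $Z$ is concentrated at $M\in I=[M_0,M_1]$. For finite $K\subset D_M$ put $S(K)=((Z_M)_{hK})^{hD_M/K}$. Only the intervals $I'=[M_0',M_1']$ containing $M$ contribute to the limit, and for these $Z\langle I'\rangle=S(M_1'/M)$.

Suppose $M\ne M_0$. The functor $I'\mapsto M_1'\in[M,M_1]$ has the adjoint $M_1'\mapsto[M,M_1']$, and so is initial. The limit is then $S(M_1/M)$, as claimed.

Suppose $M=M_0$, and put $H=M_1/M$. We must show that $S(H)\simeq\lim_{K\subsetneq H}S(K)$. It is enough to show that $S(K)\to S(K[p])$ is an equivalence for all $K$, since the limit is then $\lim_{K\subset H[p]}S(K)=S(H[p])$. By induction we need only treat $S(K)\to S(K')$, where $K'\supset K[p]$ has index $p$ in $K$. A character with kernel $K'$ vanishes on $K[p]$, so it is divisible by $p$. Hence there is $K''\subset K'$ with $K/K''$ cyclic of order $p^2$. Our map is obtained by taking homotopy fixed points of the norm
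\[
((Z_M)_{hK'})_{hK/K'}\longrightarrow((Z_M)_{hK'})^{hK/K'}.
\]
This norm is an equivalence by the Tate orbit lemma \cite[Lemma I.2.1]{NS}, which says that $(X_{hC_p})^{tC_{p^2}/C_p}=0$ for a bounded below $C_{p^2}$-spectrum $X$. We apply it to $X=(Z_M)_{hK''}$.
\end{proof}

\subsection{Connective Borel coefficients}

Let $\underline E$ be the Borel equivariant spectrum with $\underline E^K=E^{BK}$, and let $\be$ be its equivariant connective cover. By \cite{HKR}, $E^*(BK)$ is even and free over $E_*$, so $\pi_*\be^K=E^0(BK)[u]$. We have $E^0(BD_M)=E_0[[x_1,\dots,x_n]]$. Here $x_a$ denotes the Euler class of a character $a$, for a coordinate lifting that of $G$, and the $x_i$ belong to a basis of characters.

Inflation preserves connective objects, so the inflation maps of $\underline E$ lift coherently to $\be$. Applying geometric fixed points to them makes $\be$ a commutative algebra in Frobenius systems. The map $e\to\be$ is an equivalence on underlying spectra.

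For a character $a$, let $\alpha_a\colon S^0\to S^a$ be the inclusion. The Thom isomorphism $S^a\otimes\underline E\simeq\underline E$ lifts to a map $\theta_a\colon S^a\otimes\be\to\be$, because $S^a$ is connective. Its inverse times $u$ lifts to a map $\sigma_a\colon\Sigma^2\be\to S^a\otimes\be$, because $S^a\otimes\tau_{\le-2}\underline E$ has no homotopy in positive degrees. The lifts are unique, so
\begin{equation}\label{eq-thom}
\theta_a\alpha_a=x_a,\qquad\theta_a\sigma_a=u,\qquad\sigma_a\theta_a=u,\qquad u\alpha_a=x_a\sigma_a.
\end{equation}
On the kernel of $a$, the map $\alpha_a$ is null and $\sigma_a$ is an equivalence.

Say that a spectrum is \emph{acyclic from $j$} if it is $T(i)$-acyclic for all $i\geq j$. Here $T(i)$ is a telescope of height $i$, and $T(0)=\ess[1/p]$. In both of our cases $A$ is acyclic from $h-n+1$.

\begin{lemma}\label{lem-Y}
Let $D=D_M$, let $H\supset D[p]$ be finite, and let $Y_0$ be the underlying ring spectrum of $Y=\Phi^H\be$.
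\begin{enumerate}
\item[1.] For each finite $K\subset D/H$, the $K$-spectrum $Y$ is a commutative algebra over $N^KY_0$ and over $\be$.
\item[2.] The ring $Y_0$ is acyclic from $h-n+1$. If $h=n-1$, then $p=0$ in $\pi_0Y_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $\be$-algebra structure is given by $\varphi$. Let $K'\subset D$ be the preimage of $K$. The multiplication of $E$ gives a map of commutative algebras $N_H^{K'}\underline E\to\underline E$. Norms preserve connective objects, so it lifts to $N_H^{K'}\be\to\be$. Now apply $\Phi^H$, and use $\Phi^HN_H^{K'}\simeq N^K\Phi^H$.

For the second part, inflation along $H\to H/pH$ reduces us to the case $H=(\bZ/p)^n$. Suppose $h=n$. The cofiber of $\be\to\underline E$ is bounded above. Its geometric fixed points are therefore a filtered colimit of bounded above spectra, and are acyclic from $1$. The ring $\pi_0\Phi^H\underline E$ is obtained from $E^0(BH)$ by inverting the Euler classes of the nonzero characters. A point of it in characteristic $p$ would give $n$ independent $p$-torsion points on a $p$-divisible group of height $n$ and dimension one, which is impossible. So $\Phi^H\underline E$ is rational, and $Y_0$ is acyclic from $1$.

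Suppose $h=n-1$. The ring $\pi_0Y_0$ is the quotient of $E^0(BH)$ by the transfers from proper subgroups. In the Burnside ring of $H$, consider
\[
\epsilon=\sum_{K\subset H}(-1)^rp^{(r-1)(r-2)/2}\,[H/K],\qquad\text{where }p^r=|H/K|.
\]
Its mark at $K_0$ is $p\sum_{K\supset K_0}(-1)^rp^{\binom r2}$. This is $p$ times a sum of values of the M\"obius function, and vanishes for $K_0\ne H$. No homomorphism $\bZ_p^h\to H$ is onto. So the generalized character of $\epsilon$ vanishes, and $\epsilon$ maps to zero in $E^0(BH)$ by \cite{HKR}. The term $K=H$ of $\epsilon$ is $p$, and the other terms are transfers.
\end{proof}

\section{Vanishing theorems for norms}\label{sec-vanishing}

The spectrum $Z^D$ is the fiber of a self-map of $\prod_mZ^{D[p^m]}$. To show that it is acyclic we will show that this product is acyclic, which requires bounds that are uniform in the group. We obtain such bounds for groups of small rank from algebraic K-theory, and for groups of full rank from Euler classes.

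\subsection{Groups of small rank}

We use the purity theorem of \cite{LMMT,CMNN}: for $i\geq1$, a map of ring spectra that is a $T(i-1)\oplus T(i)$-equivalence induces a $T(i)$-equivalence on algebraic K-theory. For a connective ring spectrum $B$, put
\[
P(B)=\prod_{m\geq0}(N^{C_{p^m}}B)^{C_{p^m}}.
\]
This is again a connective ring spectrum.

\begin{lemma}\label{lem-cyclic}
If $B$ is acyclic from $j\geq0$, then $P(B)$ is acyclic from $j+1$.
\end{lemma}
\begin{proof}
By the Segal conjecture in the form \cite[Theorem III.1.7 and Corollary II.4.9]{NS}, the map $(N^{C_{p^m}}B)^{C_{p^m}}\to(B^{\otimes p^m})^{hC_{p^m}}$ is an equivalence modulo $p$. So it suffices to treat the ring $P'=\prod_{m\geq1}(B^{\otimes m})^{hC_m}$.

Let $Q_m=\ess\oplus B\oplus\dots\oplus B^{\otimes m}$ be the truncated tensor algebra on the spectrum $B$. Let $Q$ be the product of the $Q_m$ in augmented ring spectra. Its augmentation ideal admits a $B$-module structure, so it is acyclic from $j$. By purity, the fiber $\widetilde K(Q)$ of $K(Q)\to K(\ess)$ is acyclic from $j+1$.

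The weight $m$ summand of $THH(Q_m)$ is $S^1_+\otimes_{C_m}B^{\otimes m}$. Its $S^1$-homotopy fixed points are $\Sigma(B^{\otimes m})^{hC_m}$. So the trace gives a map $\widetilde K(Q)\to\Sigma P'$. Let $y\in\pi_0Q$ be the element given in each $Q_m$ by $1\in\pi_0B$ in weight one. The unit $1-y$ defines a class in $\pi_1\widetilde K(Q)$. Let $w\in\pi_0P'$ be its image.

We claim that the image of $w$ in each $\pi_0B^{\otimes m}$ is $\pm1$. By naturality we may take $B=\ess$, and calculate in the Hochschild homology of $\bZ[y]/y^{m+1}$. The trace of $1-y$ is $-\sum_iy^{i-1}dy$, and $y^{m-1}dy$ generates the weight $m$ part $H_1(S^1/C_m)$. This proves the claim.

An element of a ring of homotopy fixed points is a unit if its underlying element is. So $w$ is a unit of $P'$ that factors through a spectrum acyclic from $j+1$. Hence $P'$ is acyclic from $j+1$.
\end{proof}

\begin{prop}\label{prop-small}
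Let $B$ be a connective ring spectrum that is acyclic from $h-n+1$, and let $c\geq1$. There is a $K(h)$-acyclic ring spectrum $P$ that admits a ring map to $(N^KB)^K$ for every abelian $p$-group $K$ of rank at most $n$ not containing $(\bZ/p^c)^n$.
\end{prop}
\begin{proof}
For finite groups $C$ and $K'$, applying $N_C^{C\times K'}$ to the counit from the inflation of $(N^CB)^C$ to $N^CB$ gives a ring map
\[
\big(N^{K'}((N^CB)^C)\big)^{K'}\longrightarrow(N^{C\times K'}B)^{C\times K'}.
\]
Each $K$ in the statement is a product of $C_{p^i}$, for some $i<c$, with $n-1$ cyclic groups. The ring $B'=\prod_{i<c}(N^{C_{p^i}}B)^{C_{p^i}}$ is acyclic from $h-n+1$, since it has a finite filtration by homotopy orbits of tensor powers of $B$. Take for $P$ the $(n-1)$-fold iterate $P(P(\cdots P(B')))$. It is acyclic from $h$ by Lemma~\ref{lem-cyclic}.
\end{proof}

\begin{cor}\label{cor-restriction}
Let $D=D_M$, and let $Z$ be a connective $D$-spectrum that is a module over $\Lambda(A)_M$. Then the restriction operator $Z^D\to(\Phi^{D[p]}Z)^{D/D[p]}$ is a $K(h)$-equivalence.
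\end{cor}
\begin{proof}
Let $\cF=\cF[D[p]]$ be the family of subgroups of rank less than $n$. It suffices to show that $\prod_m(E\cF_+\otimes Z)^{D[p^m]}$ is acyclic. In each factor, filter $E\cF$ by the skeleta of a $D[p^m]$-cell structure. Since $Z$ is connective, the product is the colimit of the resulting filtration. Each filtration quotient is a suspension of a product of sums of spectra $Z^K$ with $K\in\cF$. Each $Z^K$ is a module over $(N^KA)^K$. So each quotient is a module over the ring $P$ of Proposition~\ref{prop-small}, with $B=A$ and $c=1$.
\end{proof}

\subsection{Groups of full rank}

Let $\rho_K$ be the real regular representation of $K$. The next lemma is where the inequality $h\le n$ enters.

\begin{lemma}\label{lem-contract}
For every $d$ there are integers $c$ and $r$ with the following property. Let $K$ be an abelian $p$-group of rank $n$ containing $(\bZ/p^c)^n$, and let $Z$ be a connective $\be$-module in $K$-spectra. Then $u^r$ annihilates $\pi_d(S^{\rho_K}\otimes Z/\fm)^K$.
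\end{lemma}
\begin{proof}
Choose $j_0\geq2$ with $p^{j_0-1}\geq d$, and put $c=j_0+4n$. Consider the complex characters of $K$ of order $p^j$ with $j_0\le j\le c$. Choose one from each conjugate pair, and let $U\subset\rho_K$ be their sum. These characters all factor through $K/p^cK\cong(\bZ/p^c)^n$, so their number $r$ does not depend on $K$. Write $\alpha_U$, $\sigma_U$, and $x_U$ for the products of the corresponding classes.

First we show that $\alpha_U\colon S^{\rho_K-U}\to S^{\rho_K}$ has $(d+1)$-connective cofiber. Let $K'\subset K$. If $U^{K'}=0$, the map is an equivalence on $K'$-fixed points. Otherwise some character of order at least $p^{j_0}$ vanishes on $K'$. Then $(\rho_K-U)^{K'}$ contains the regular representation of a cyclic group of order $p^{j_0-1}$, and so has dimension at least $d$. This proves the assertion.

It follows that every $z\in\pi_d(S^{\rho_K}\otimes Z/\fm)^K$ has the form $\alpha_Uz'$. By \eqref{eq-thom}, $u^rz=x_U\sigma_Uz'$. So it suffices to show that $x_U$ vanishes in
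\[
E^0(B(\bZ/p^c)^n)/\fm=\FF_q[x_1,\dots,x_n]/(x_1^{q^c},\dots,x_n^{q^c}).
\]
The maximal ideal $\fn$ of this ring satisfies $\fn^{nq^c}=0$. A character of order $p^j$ is $p^{c-j}b$ for some $b$, and its Euler class $x_b^{q^{c-j}}$ lies in $\fn^{q^{c-j}}$. The number of conjugate pairs of such characters is
\[
\tfrac12\big(p^{nj}-p^{n(j-1)}\big)\geq\tfrac14p^{nj}\geq\tfrac14q^j.
\]
So each $j$ contributes at least $q^c/4$ to the order of vanishing of $x_U$. There are more than $4n$ values of $j$, and therefore $x_U=0$.
\end{proof}

\begin{prop}\label{prop-connected}
Let $Y=\Phi^H\be$ be as in Lemma~\ref{lem-Y}. For any family of finite subgroups $K_i\subset D/H$ and $1$-connective spectra $W_i$, the product
\[
\prod_i(Y\otimes N^{K_i}W_i)^{K_i}
\]
is $K(h)$-acyclic.
\end{prop}
\begin{proof}
Let $z$ be a class of degree $d$ in the reduction of the product modulo $\fm$, and take $c$ and $r$ from Lemma~\ref{lem-contract}. Split the product in two according to whether $K_i$ contains $(\bZ/p^c)^n$.

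We have $N^KW\simeq S^{\rho_K}\otimes N^K(\Sigma^{-1}W)$, and the last factor is connective. So on the first part $u^rz=0$. By Lemma~\ref{lem-Y}, the second part is a module over the ring $P$ of Proposition~\ref{prop-small} for $B=Y_0$. It is therefore acyclic, and some power of $u$ kills the second component of $z$ as well.
\end{proof}

\subsection{Replacing $A$ by the sphere}

\begin{theorem}\label{thm-sphere}
Let $M\subset M'$ be lattices with $H=M'/M\supset D_M[p]$, and put $Y=\Phi^H\be$. Then the unit map
\[
Y^{D_{M'}}\longrightarrow(Y\otimes\Lambda(A)_{M'})^{D_{M'}}
\]
is a $K(h)$-equivalence.
\end{theorem}
\begin{proof}
Put $K_m=D_{M'}[p^m]$. We show that the unit map is a $K(h)$-equivalence on the product over $m$ of the $K_m$-fixed points. Products of connective spectra commute with geometric realizations. By \eqref{eq-loday}, it therefore suffices to show that
\begin{equation}\label{eq-unit}
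\prod_mY^{K_m}\longrightarrow\prod_m(Y\otimes N^{K_m}W_m)^{K_m}
\end{equation}
is a $K(h)$-equivalence whenever each $W_m$ is a nonempty, possibly infinite, tensor power of $A$.

Suppose first that instead $W_m=\ess\oplus I_m$, with $I_m$ a $1$-connective spectrum. The distributive law for norms \cite{HHR} gives
\[
N^K(\ess\oplus I)\simeq\ess\oplus\bigoplus_{\Xi}K_+\otimes_{K_\Xi}N^{K_\Xi}\big(I^{\otimes\Xi/K_\Xi}\big).
\]
Here $\Xi$ runs over the orbits of nonempty subsets of $K$, and $K_\Xi$ is the stabilizer. So the cofiber of \eqref{eq-unit} is acyclic by Proposition~\ref{prop-connected}.

Let $A=\bZ$. The fiber $I_m$ of $\ess\to W_m$ is $1$-connective. The \v Cech nerve of this map has terms $\ess\oplus I_m^{\oplus l}$, and its realization is $W_m$. Norms preserve realizations, so this case follows from the previous one.

Let $A=\FF_p$. By Lemma~\ref{lem-Y}, $p=0$ in $\pi_0Y_0$. By the Hopkins--Mahowald theorem \cite[Theorem 4.18]{MNN} there is then an $E_2$-map $\FF_p\to Y_0$. Hence $Y_0\otimes W_m$ is a free $Y_0$-module on the unit and on generators of positive degree. That is, $Y_0\otimes W_m\simeq Y_0\otimes(\ess\oplus I_m)$ as modules under $Y_0$, with $I_m$ a $1$-connective spectrum. Since
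\[
Y\otimes N^KW\simeq Y\otimes_{N^KY_0}N^K(Y_0\otimes W),
\]
we are again in the first case.
\end{proof}

\section{Calculation of the geometric fixed points of $\be$}\label{sec-calc}

The ring $A$ has now disappeared, and we are left with the spectra $\Phi^H\be$. In this section we show that they calculate functions on $\cU_M$. The idea is that geometric fixed points invert the Euler classes $x_a$, while homotopy fixed points for $D/K$ impose a bound on how small the $x_a$ may be. The bound relaxes as $K$ grows.

\subsection{The space of independent points}\label{sec-space}

Fix $M$, and put $D=D_M$ and $R=E^0(BD)/\fm=\FF_q[[x_1,\dots,x_n]]$. This is the ring of functions on $M\otimes G$. Let $\fn$ be its maximal ideal. We have $x_{a+b}=x_a+_Gx_b$ and $x_{pa}=x_a^q$.

For $r\geq1$, let $\cW_r\subset\mathrm{Spa}(R,R)$ be defined by
\[
|x_i|^r\le|x_a|\ne0\quad\text{for all $i$ and all primitive $a$.}
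\]
If $q^m>r$, the condition for $a$ implies the condition for $a+p^mb$. So finitely many $a$ suffice, and $\cW_r$ is a rational subset \cite{Hu}. Its ring of functions is $\cO(\cW_r)=C_r[x_a^{-1}]$, where $C_r$ is the $\fn$-adic completion of $R[x_i^r/x_a]$. The primitive characters form a compact set, so $\cU_M$ is the increasing union of the $\cW_r$.

The ring $R[x_a^{-1}:a\ne0]$ has dense image in each Banach ring $\cO(\cW_r)$. By the topological Mittag-Leffler theorem,
\begin{equation}\label{eq-ML}
\lim_r\cO(\cW_r)=\cO(\cU_M),\qquad{\lim_r}^1\cO(\cW_r)=0.
\end{equation}
Identify $pM$ with $M$ by multiplication by $p$. The map $\cO(\cU_M)\to\cO(\cU_{pM})$ then sends $x_a$ to $x_a^q$, so it is the $q$-th power map. Thus $\cO_\infty$ is the perfection of $\cO(\cU_M)$.

\subsection{Inverting Euler classes}

Fix finite subgroups $D[p]\subset H\subset K$ of $D$. Choose a finite set $\cA$ of characters of $D$ whose restrictions to $K$ are exactly the characters nontrivial on $H$. Choose a basis $b_1,\dots,b_n$ for the characters of $D/K$. Put $\xi=\prod_{a\in\cA}x_a$.

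Let $C_K$ be the completion of $R[x_{b_i}/x_a:a\in\cA]$ at the ideal generated by $\fn$ and the $x_{b_i}/x_a$. Put $\cO_K=C_K[\xi^{-1}]$. Changing $a$ by a character of $D/K$ multiplies $x_a$ by a unit of $C_K$. So $C_K$ does not depend on our choices, and $x_b/x_a$ lies in its ideal of definition whenever $b$ vanishes on $K$ and $a$ does not vanish on $H$.

\begin{prop}\label{prop-local}
Let $\cB=((\Phi^H\be)^{K/H})^{hD/K}$. Then $L\cB/\fm$ has homotopy in even degrees, and there is an isomorphism of $R$-algebras
\[
(\pi_0L\cB)/\fm\cong\pi_0(L\cB/\fm)\cong\cO_K.
\]
The image of $\pi_0\cB$ in $\cO_K$ contains $C_K$, and is contained in $\xi^{-c}C_K$ for some $c$.
\end{prop}
\begin{proof}
Call a map an \emph{isogeny} if its cofiber, or for graded modules its kernel and cokernel, is killed by a power of $u$. For an $\be$-module $Z$ write $\beta(Z)=(Z^K)^{hD/K}$. The map $\bigotimes_{a\in\cA}S^{\infty a}\to\widetilde E\cF[H]$ is a $K$-equivalence, so
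\[
\cB\simeq\beta\Big(\bigotimes_{a\in\cA}S^{\infty a}\otimes\be\Big).
\]

\emph{Step 1: a presentation.} Let $s_a$ be a polynomial variable of degree $2$, so that $Z[s_a]=\bigoplus_{j\geq0}\Sigma^{2j}Z$. There is a cofiber sequence
\[
\Sigma^2\be[s_a]\xrightarrow{\ \sigma_a-s_a\alpha_a\ }(S^a\otimes\be)[s_a]\longrightarrow S^{\infty a}\otimes\be.
\]
Indeed, the first map is an equivalence on the kernel of $a$, so $\alpha_a$ is invertible on its cofiber. After inverting $\alpha_a$ the cofiber is $S^{\infty a}\otimes\be$, with $s_a$ acting as $\sigma_a/\alpha_a$.

By \eqref{eq-thom}, the map $\theta_a$ is an isogeny, and it carries $\sigma_a-s_a\alpha_a$ to $u-s_ax_a$. Tensor these presentations together over $\be$ and apply $\beta$. We obtain an isogeny from $\cB$ to the iterated cofiber $\cB'$ of the endomorphisms $u-s_ax_a$ of $\beta(\be[s_a:a\in\cA])$.

\emph{Step 2: the polynomial ring.} Let $\tau_i\in e^2(B(D/K))$ be the Euler class of $b_i$, so that $u\tau_i=x_{b_i}$. Consider the graded Noetherian ring
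\[
\cR=E_0[[x_1,\dots,x_n]][u,s_a,\tau_i]/(u\tau_i-x_{b_i}),
\]
and let $\widehat\cR$ be its degreewise completion at $(\tau_1,\dots,\tau_n)$. The homotopy fixed point spectral sequence for $\beta(\be[s_a])$ has $E_2$-term $E^0(BK)[u,s_a][\tau_i]$, and collapses since it is even. As $E^0(BK)=E_0[[x]]/(x_{b_1},\dots,x_{b_n})$, we conclude that $\pi_*\beta(\be[s_a])\cong\widehat\cR$.

The degree zero subring $\cR_0$ is generated over $E_0[[x]]$ by the $s_a\tau_i$, and each graded piece of $\cR$ is a finite $\cR_0$-module. So $\widehat\cR=\cR\otimes_{\cR_0}\widehat\cR_0$, where $\widehat\cR_0$ is the completion at the $x_{b_i}$ and $s_a\tau_i$. In particular $\widehat\cR$ is flat over $\cR$.

\emph{Step 3: the Koszul complex.} The elements $u-s_ax_a$ form a regular sequence in $\cR[u^{-1}]$, with quotient $E_0[[x]][\xi^{-1},u^{\pm1}]$. By flatness, the higher Koszul homology of $\widehat\cR$ for these elements vanishes after inverting $u$. It is finitely generated, so it is killed by a power of $u$. Put $\overline\cR=\widehat\cR/(u-s_ax_a)$. We have shown that the edge map $\overline\cR\to\pi_*\cB'$ is an isogeny.

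The map $\be[s_a]\to S^{\infty a}\otimes\be$ sending $s_a$ to $\sigma_a/\alpha_a$ induces an $\cR$-linear map $\psi\colon\overline\cR\to\pi_*\cB$. It is a ring map. Indeed, $\pi_*\cB$ is derived complete at the $\tau_i$, so an $\cR$-linear map $\widehat\cR\to\pi_*\cB$ is determined by the image of $1$. The composite of $\psi$ with $\pi_*\cB\to\pi_*\cB'$ is $\xi$ times the edge map, because $\theta_a\alpha_a=x_a$. Since $\xi$ divides a power of $u$ in $\overline\cR$, it follows that $\psi$ is an isogeny.

Hence $\pi_*\cB[u^{-1}]$ is even, and
\[
\pi_0(\cB[u^{-1}])\cong\widehat\cR_0\otimes_{\cR_0}E_0[[x]][\xi^{-1}],\qquad s_a\tau_i\mapsto x_{b_i}/x_a.
\]
This ring is flat over $E_0$, and its reduction modulo $\fm$ is $\cO_K$. The image of $\widehat\cR_0$ in $\cO_K$ is $C_K$. Finally, $u^c\pi_0\cB$ lies in the image of $\psi$ for some $c$. In degree $2c$ that image is generated over $\widehat\cR_0$ by the monomials of degree $c$ in $u$ and the $s_a=u/x_a$. This gives the upper bound.
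\end{proof}

\subsection{Passage to the limit}

\begin{theorem}\label{thm-functions}
Let $M'\supset p^{-1}M$. Then $\widehat F_{\be}[M,M']/\fm$ has homotopy in even degrees, and there is a ring isomorphism
\[
\pi_0\big(\widehat F_{\be}[M,M']/\fm\big)\cong\cO(\cU_M).
\]
It is natural in the interval and equivariant for $GL(V)\times\mathbb G_h$.
\end{theorem}
\begin{proof}
Put $H=M'/M$. The spectrum $\widehat F_\be[M,M']$ is the limit over $K$ of the spectra $L\cB$ of Proposition~\ref{prop-local}.

We first identify the maps between the rings $\cO_K$. Consider the map $f\colon\cO_K\to\cO_{K'}$ induced by shrinking $M$, enlarging $H$, shrinking $K$, or by a group element. On $R$ it is the evident pullback. So it is also the evident map on the fractions $x_b/x_a$, and it sends them into the ideal of definition $\mathfrak j'$ of $C_{K'}$. By the last assertion of Proposition~\ref{prop-local}, $f(C_K)\subset\xi'^{-c}C_{K'}$ for some $c$. Hence $f$ carries the $m$-th power of the ideal of definition of $C_K$ into $\xi'^{-c}\mathfrak j'^m$. These subgroups intersect in zero, by Krull's theorem. So $f$ is the continuous extension of the evident map.

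Next we compare the towers $\{\cO_K\}$ and $\{\cO(\cW_r)\}$, for fixed $H$. Given $K$, the ideal $(x_{b_1},\dots,x_{b_n})$ of $R$ contains $x_i^r$ for large $r$. Primitive characters do not vanish on $H$, so $x_i^r/x_a\in C_K$ for all primitive $a$. This gives a continuous map $\cO(\cW_r)\to\cO_K$.

Conversely, let $r$ be given. A character that does not vanish on $H$ has the form $a=p^ja'$, with $a'$ primitive and $j$ bounded in terms of $H$. We have $\fn^{nrq^j}\subset x_aC_r$. If $K\supset D[p^m]$, then $x_b\in\fn^{q^m}$ for every character $b$ of $D/K$. So for large $K$ all the fractions $x_b/x_a$ lie in $\fn C_r$. This gives a continuous map $\cO_K\to\cO(\cW_r)$.

The two towers are therefore pro-isomorphic, naturally in all the data. The theorem follows from \eqref{eq-ML} and the Milnor sequence.
\end{proof}

\section{Covering homology and the Lubin--Tate tower}\label{sec-proof}

We now have all the ingredients for the results stated in the introduction.

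\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $\by$ be the connective Frobenius system with $\by_M=\Phi^{M/pM}\be_{pM}$. For any cyclotomic system $Z$ we have
\[
F_{\by\otimes Z}[M,M']=F_{\be\otimes Z}[pM,M'].
\]
Multiplication by $p$ is an automorphism of $\Int$ that commutes with $GL(V)$. So the restriction operators $F_{\be\otimes Z}[pM,pM']\to F_{\be\otimes Z}[pM,M']$ induce an equivariant map $\lim F_{\be\otimes Z}\to\lim F_{\by\otimes Z}$.

Put $\cE=L\colim_{\Int}\widehat F_{\by}$. By Theorem~\ref{thm-functions}, $\cE/\fm$ is even with $\pi_0=\cO_\infty$. By \cite[\S2]{BSY}, the functor $E(-)$ embeds perfect $\FF_q$-algebras fully faithfully in $K(h)$-local commutative $E$-algebras. Its image consists of the algebras whose reduction modulo $\fm$ is even with perfect $\pi_0$. So $\cE\simeq E(\cO_\infty)$, equivariantly.

Consider the following equivariant maps of commutative ring spectra, in which all limits are over $\Int$:
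\begin{multline*}
e\otimes\tTC(A)\xrightarrow{\ 1\ }\lim F_{e\otimes\Lambda(A)}\xrightarrow{\ 2\ }\lim F_{\be\otimes\Lambda(A)}\xrightarrow{\ 3\ }\lim LF_{\by\otimes\Lambda(A)}\\
\xleftarrow{\ 4\ }\lim LF_{\by}\xrightarrow{\ 5\ }\lim\widehat F_{\by}\xrightarrow{\ 6\ }\cE.
\end{multline*}
Map 4 is an equivalence by Theorem~\ref{thm-sphere}. The composite extends over $E\otimes\tTC(A)$, since $u$ is invertible in $\cE$. This is the map of the theorem. We check that each arrow gives a $K(h)$-equivalence on $\Gamma$-homotopy fixed points, where for the first we mean the assembly map out of $e\otimes TC^J(A)$.

\emph{Map 1.} By Lemma~\ref{lem-finite}, the exact functor $W\mapsto TC^\Gamma(W\otimes\Lambda(A))$ lowers connectivity by a bounded amount. Its assembly map is therefore an equivalence for every connective $W$ with finite skeleta. The spectrum $W=e/\fm$ is of this kind, since its homotopy groups are finite.

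\emph{Map 2} is an equivalence by Lemma~\ref{lem-devissage}.

\emph{Map 3} is induced by a termwise $K(h)$-equivalence of diagrams, by Corollary~\ref{cor-restriction}. Now apply Lemma~\ref{lem-finite}.

\emph{Map 5} is handled by Lemma~\ref{lem-finite} and Proposition~\ref{prop-continuity}.

\emph{Map 6.} Reduce modulo $\fm$. By Theorem~\ref{thm-functions}, the homotopy groups of the diagram $\widehat F_\by/\fm$ depend only on the left endpoint of an interval. The left endpoint functor is initial. So let $\mathcal C$ be the category of lattices under reverse inclusion, divided by $\Gamma$. By Lemma~\ref{lem-finite} it suffices to show that the kernel and cokernel of $\cO(\cU_{pM})\to\cO_\infty$, as diagrams $Q$ on $\mathcal C$, have vanishing derived limits.

The inclusion $pM\subset M$ followed by the central element $p^{-1}\in\Gamma$ defines a natural endomorphism $\phi$ of the identity functor of $\mathcal C$. Such an endomorphism acts on every diagram, and induces the identity on all derived limits. By Section~\ref{sec-space}, $\phi$ acts on $\cO(\cU_{pM})$ and $\cO_\infty$ as the $q$-th power map. As $\cO_\infty$ is the perfection, $\phi$ is locally nilpotent on $Q$. So $\phi-1$ is an automorphism of $Q$ that induces zero on derived limits, and these limits vanish.
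\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-etale}]
Reduce the equivalence of Theorem~\ref{thm-main} modulo $\fm$. The homotopy fixed point spectral sequence has $E_2$-term $H^s(\Gamma;\cO_\infty)[u^{\pm1}]$. The group $\Gamma_0$ acts freely on the Bruhat--Tits building, which has dimension $n-1$, so $\Gamma$ has cohomological dimension at most $n$. The $E_2$-term is concentrated in even internal degrees, so the first possible differential is $d_3$. This gives the collapse for $n\le2$.

The element $p^{-1}$ acts on $\cO_\infty$ as the $q$-th power map $\phi$. It remains to identify the complex $\phi-1\colon\cO_\infty\to\cO_\infty$ with $R\Gamma_{\text{\'et}}(\cU_\infty;\FF_q)$, equivariantly for $\Gamma_0$.

The space $\cU_\infty$ is the increasing union of the completed perfections of the $\cW_r$. By the Artin--Schreier sequence and the Mittag-Leffler theorem, its cohomology is calculated by $\phi-1$ on $\cO(\cU_\infty)$. The cohomology of $\phi-1$ is unchanged by perfection. On the perfection of $\cO(\cW_r)$ it is also unchanged by completion, because $\phi-1$ is bijective on topologically nilpotent elements both before and after completing. By \eqref{eq-ML}, the map $\cO(\cU_M)\to\cO(\cU_\infty)$ is therefore an isomorphism on the cohomology of $\phi-1$. The same is true of $\cO(\cU_M)\to\cO_\infty$, and hence of the equivariant map $\cO_\infty\to\cO(\cU_\infty)$.
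\end{proof}

\end{document}
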